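\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tr}{tr}

\title{The Strength of Identification in Structural Vector Autoregressions with Mean Independent Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This study determines how strongly the second- to fourth-order moment conditions implied by mean independent shocks identify a structural shock. Among all candidates that miss shock $i$ by at least $r\le1/\sqrt2$, the smallest population GMM objective equals $\min\{\gamma_i^2,\lambda_i^2r^2\}$ up to absolute constants. Here $\lambda_i$ and $\gamma_i$ are explicit functions of skewness and cokurtosis. The result needs no independence or genericity condition, and the other shocks may be unidentified. The same constants apply to any number of variables and to non-invertible moving averages. A version of the lower bound holds when mean independence is violated. In an SVAR of fixed dimension, the two quantities determine the optimal order of the radius of a confidence set for each column of the impact matrix.
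\end{abstract}

\section{Introduction}

Higher moments can identify a structural vector autoregression (SVAR) without economic restrictions. The classical argument uses independent non-Gaussian shocks \citep{comon}, and moment-based versions appear in \citet{lanne}, \citet{keweloh21}, and \citet{guay}. Independence rules out a common volatility process, which led \citet{keweloh23} to use only the moment conditions implied by mean independence. His Proposition 1 states that these conditions identify all skewed shocks. It also states that they identify unskewed shocks with excess kurtosis, provided that those shocks are independent.

Several results dispense with independence. \citet[Theorem 5.10]{mz} identify all shocks when the sums $\sum_cE[\eps_i^2\eps_c^2]$ differ across $i$. \citet{rsz} prove generic identification under pairwise mean independence and give explicit conditions in terms of skewness and kurtosis. \citet{mrsz} treat recursive models under one-sided mean independence.

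These results say whether the population moment conditions have a unique solution. In a finite sample, however, the conditions hold only approximately, and weak identification is a central concern about higher-moment methods \citep{mpq}. How small can the objective function be at a candidate that gets a given shock wrong? The Jacobian at the true value does not answer this question, because the objective can be almost zero far from the truth.

This study answers the question up to absolute constants. Each shock has a local strength $\lambda_i$ and a global strength $\gamma_i$. The local strength measures the response of the moment conditions to small rotations. The global strength is computed from three fixed ways of mixing two, three, or four shocks. Proposition \ref{p1} shows that no other candidate, however many shocks it mixes, lowers the objective by more than a constant factor relative to these. A necessary and sufficient condition for identification of a single shock follows as the limiting case.

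The constants do not depend on the dimension, and the proof also covers mixtures of infinitely many leads and lags. Invertibility can therefore be dropped. The identification results for non-invertible models in \citet{cht}, \citet{gmr}, and \citet{velasco} assume serial independence, at least up to some moment order. Here, volatility may be arbitrarily persistent.

The two strengths also govern inference. Procedures that remain valid under weak identification are available from \citet{sw}, \citet{dw}, and \citet{hlm}. I bound the radius of a GMM confidence set column by column, and show that in the worst case no valid confidence set is smaller by more than a constant factor.

The closest quantitative result I know of is the dimension-free perturbation bound of \citet{ay} for orthogonally decomposable tensors. It applies to the third moments here, but fourth cumulants of mean independent shocks need not have that structure. My proof starts from the observation of \citet{mz} that the cokurtosis conditions express invariance under sign changes. It then quantifies a standard idea from the theory of reflection groups \citep{humphreys}: two reflections compose to a rotation, which restricts the angle between their mirrors.

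Section \ref{s2} sets out the models, and Section \ref{s3} contains the main result. Section \ref{s4} allows for invalid moment conditions, Section \ref{s5} treats inference, and Section \ref{s6} concludes.

\section{Overview: SVAR}\label{s2}

Consider an SVAR with $n\ge2$ variables,
\begin{equation}
A(L)y_t=u_t,\qquad u_t=B_0\eps_t,
\end{equation}
where $B_0$ is invertible. The shocks have mean zero, identity covariance matrix, and finite fourth moments. As in \citet{keweloh23}, $u_t$ is taken to be observed. A matrix $B$ satisfies the second-order moment conditions exactly when $Q=B^{-1}B_0$ is orthogonal. I call such a $Q$ a \emph{candidate}, with innovations $e_t=Q\eps_t$. The shocks are indexed by $\I=\{1,\dots,n\}$, and the date is often suppressed.

The structural vector moving average (SVMA) with $n\ge1$ variables is
\begin{equation}
y_t=\Theta(L)\eps_t=\sum_{h\in\mathbb Z}\Theta_h\eps_{t-h},\qquad \sum_h\|\Theta_h\|^2<\infty,
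\end{equation}
where $\det\Theta\ne0$ almost everywhere on the unit circle. Here $\eps_t$ is strictly stationary white noise with identity covariance matrix and finite fourth moments. The filter need not be causal, invertible, or rational. Another filter $\tilde\Theta$ yields the same autocovariances exactly when $Q=\tilde\Theta^{-1}\Theta$ is unitary almost everywhere, compare \citet{lr}. The candidates are now all such filters with real coefficients, and $e_t=Q(L)\eps_t$. Shocks and innovations are indexed by $\I=\{1,\dots,n\}\times\mathbb Z$, and $i$ also stands for the index $(i,0)$.

In both models, the shocks are \emph{mean independent} if
\begin{equation}\label{mi}
E[\eps_a\mid\eps_b,\ b\in\I\setminus\{a\}]=0\qquad\text{for all }a\in\I.
\end{equation}
For example, this holds for $\eps_a=\sigma_a\eta_a$ if the $\eta_a$ are independent, have mean zero, and are independent of the volatilities. The volatilities may depend on each other in any way.

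The error of a candidate for shock $i$ is $\rho_i(Q)\ge0$, defined by
\begin{equation}
\rho_i(Q)^2:=1-\max_{b\in\I}E[e_b\eps_i]^2.
\end{equation}
This is the share of the variance of $\eps_i$ that the closest innovation fails to explain. It is zero exactly when the shock, and with it its impulse responses, is recovered up to sign and label (and date, in the SVMA).

\section{Non-Gaussian SVAR}\label{s3}

\subsection{Intuition}

Take two independent symmetric shocks with excess kurtosis $\kappa_1$ and $\kappa_2$, and rotate them by an angle $\theta$. The cokurtosis conditions give the objective
\[
2E[e_1^3e_2]^2+2E[e_1e_2^3]^2=\tfrac14(\kappa_1-\kappa_2)^2\sin^22\theta+\tfrac1{16}(\kappa_1+\kappa_2)^2\sin^24\theta .
\]
Near $\theta=0$, this is approximately $2(\kappa_1^2+\kappa_2^2)\theta^2$. At $\theta=\pi/4$, it equals $(\kappa_1-\kappa_2)^2/4$. Two shocks with large but similar kurtosis are thus strongly identified locally and weakly identified globally.

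For $\kappa_1=\kappa_2\neq0$, identification fails. The second statement of Proposition 1 in \citet{keweloh23} therefore needs an additional condition. \citet{rsz} note this $45^\circ$ ambiguity for uniform variables.

With more shocks, one might expect ever more distant near-solutions. It turns out that only the following three matrices, together with one lagged variant in the SVMA, have to be examined:
\begin{equation}\label{Qs}
Q_2=\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix},\quad
Q_3=\frac12\begin{bmatrix}\sqrt2&1&1\\\sqrt2&-1&-1\\0&\sqrt2&-\sqrt2\end{bmatrix},\quad
Q_4=\frac12\begin{bmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{bmatrix}.
\end{equation}

\subsection{Identification}

Mean independence sets to zero every moment in which some shock appears to the first power. Define the population objective
\begin{equation}\label{J}
J(Q):=\sum_{j=1}^n\Big(\sum_aE[e_j^2e_a]^2+\sum_{a,b}E[e_je_ae_b]^2+\sum_aE[e_j^3e_a]^2+\sum_{a,b,c}E[e_je_ae_be_c]^2\Big),
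\end{equation}
where $a,b,c$ run independently over $\I\setminus\{j\}$. In the SVAR, $J$ contains exactly the coskewness and cokurtosis conditions of \citet{keweloh23}. The conditions with exponents $(2,1)$, $(1,1,1)$, $(3,1)$, $(2,1,1)$, and $(1,1,1,1)$ receive the weights $2,6,2,6$, and $24$. In the SVMA, the weights are the same, with time shifts of a condition counted once. Sums may then be infinite, and I use $0\cdot\infty=0$ and $\inf\emptyset=\infty$.

The moments left free by mean independence are
\[
s_a:=E[\eps_a^3],\qquad M_{aa}:=E[\eps_a^4]/3,\qquad M_{ab}:=E[\eps_a^2\eps_b^2]\quad(a\ne b).
\]
The \emph{local strength} of shock $a$ is $\lambda_a:=\inf_{b\ne a}\lambda_{ab}$, where
\begin{equation}\label{lam}
\lambda_{ab}^2:=s_a^2+s_b^2+9(M_{aa}-M_{ab})^2+9(M_{bb}-M_{ab})^2+3\sum_{c\ne a,b}(M_{ac}-M_{bc})^2 .
\end{equation}

Call a probability vector $p$ on $\I$ \emph{critical} if its non-zero entries are
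\[
(\tfrac12,\tfrac12),\qquad(\tfrac12,\tfrac14,\tfrac14),\qquad\text{or}\qquad(\tfrac14,\tfrac14,\tfrac14,\tfrac14).
\]
These are the squared first rows in (\ref{Qs}). In the SVMA, the support $S$ must in addition either meet each of the $n$ series at most once, or have the form $\{(i,t),(i,t-h),(j,t'),(j,t'-h)\}$ with $i\neq j$ and $h\neq0$. With $\{a,b\}$ running over unordered pairs of distinct indices, set
\begin{equation}\label{Gam}
\Gamma(p):=\sum_{\{a,b\}\subset S}p_ap_b\Big(s_a^2+s_b^2+3\sum_{c\notin S}(M_{ac}-M_{bc})^2\Big)+\Gamma_{|S|}.
\end{equation}
Numbering the elements of $S$ by decreasing weight, the last term is
\begin{align*}
\Gamma_2&:=\tfrac98(M_{11}-M_{22})^2,\\
\Gamma_3&:=\tfrac38(M_{12}-M_{13})^2+\tfrac9{16}(M_{22}-M_{33})^2+\tfrac9{128}(4M_{11}-M_{22}-M_{33}-2M_{23})^2\\
&\qquad+\tfrac3{64}(2M_{12}+2M_{13}+2M_{23}-3M_{22}-3M_{33})^2,\\
\Gamma_4&:=\tfrac92\sum_{a\in S}(\bar M_a-\bar M)^2+\tfrac32\sum_{a\in S}(M_{aa}-\bar M_a)^2,
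\end{align*}
where $\bar M_a:=\frac14\sum_{b\in S}M_{ab}$ and $\bar M:=\frac14\sum_{a\in S}\bar M_a$. The \emph{global strength} $\gamma_a\geq0$ is defined by
\begin{equation}
\gamma_a^2:=\inf\{\Gamma(p):p\text{ critical},\ p_a>0\}.
\end{equation}
Neither strength changes if the same constant is added to all entries of $M$.

\begin{proposition}\label{p1}
Consider the SVAR or the SVMA with mean independent shocks.
\begin{enumerate}
\item Every candidate $Q$ satisfies
\[
\sum_{i=1}^n\min\{\gamma_i^2,\ \lambda_i^2\rho_i(Q)^2\}\le5400\,J(Q).
\]
\item For every shock $i$ and every $0<r\le1/\sqrt2$,
\[
\frac1{5400}\min\{\gamma_i^2,\lambda_i^2r^2\}\ \le\ \inf_{Q:\,\rho_i(Q)\ge r}J(Q)\ \le\ 5\min\{\gamma_i^2,\lambda_i^2r^2\}.
\]
\item Shock $i$ is identified, in the sense that $J(Q)=0$ implies $\rho_i(Q)=0$, if and only if $\lambda_{ib}>0$ for all $b\ne i$ and $\Gamma(p)>0$ for all critical $p$ with $p_i>0$.
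\end{enumerate}
\end{proposition}

The proof is in the Appendix. The second statement shows that the first is sharp, up to an absolute factor, for every shock and every distribution. No assumption is made about the strength of the other shocks.

\subsection{Special cases}

\emph{Skewed shocks.} The definitions give $\lambda_i^2\ge s_i^2$ and $\gamma_i^2\ge3s_i^2/16$. Every skewed shock is therefore identified in both models. For the SVAR, this is the first statement of Proposition 1 in \citet{keweloh23}.

\emph{Independent shocks.} In an SVAR with independent shocks, $M_{ab}=1$ and $M_{aa}=1+\kappa_a/3$. Hence $\lambda_{ij}^2=s_i^2+s_j^2+\kappa_i^2+\kappa_j^2$. For a pair, $\Gamma(p)=(s_i^2+s_j^2)/4+(\kappa_i-\kappa_j)^2/8$. For triples and quadruples, $\Gamma(p)$ is a fixed positive definite form in $(s_a,\kappa_a)_{a\in S}$. Up to absolute constants, $\gamma_i^2$ thus equals
\[
\min_{j\ne i}\big[s_i^2+s_j^2+(\kappa_i-\kappa_j)^2\big].
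\]
An unskewed shock is identified exactly when no other unskewed shock has the same kurtosis. If all shocks are unskewed and their kurtoses lie in a fixed interval, then $\gamma_i=O(1/n)$ for at least half of them, however far they are from Gaussian.

\emph{Dependent shocks.} In general, pairs are not enough. Let $\xi_1,\xi_2,\xi_3$ be i.i.d.\ and symmetric with unit variance and non-zero excess kurtosis, and let
\[
\eps=\Big(\xi_1,\frac{\xi_2+\xi_3}{\sqrt2},\frac{\xi_2-\xi_3}{\sqrt2}\Big)',\qquad\text{so that}\qquad
Q_3\eps=\Big(\frac{\xi_1+\xi_2}{\sqrt2},\frac{\xi_1-\xi_2}{\sqrt2},\xi_3\Big)'.
\]
Both vectors are mean independent. The first shock is not identified, although it is independent of the others and has a different kurtosis.

Quadruples are needed as well. Take four unskewed shocks with $M_{12}=M_{34}$, $M_{13}=M_{24}$, and $M_{14}=M_{23}$. Let these three values be distinct, and let every $M_{aa}$ equal their average. Then $\Gamma$ vanishes for the quadruple and for no pair or triple. The proof of Proposition \ref{p3} constructs distributions with such moments.

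\emph{Conditioning on the past only.} In the SVMA, condition (\ref{mi}) cannot be weakened to conditioning on current and past shocks. Let all $\eps_{1t},\eps_{2t}$ be i.i.d.\ and skewed, and put
\[
e_{1t}=(\eps_{1t}+\eps_{2t})/\sqrt2,\qquad e_{2t}=(\eps_{1,t-1}-\eps_{2,t-1})/\sqrt2.
\]
Each innovation has mean zero given the other one and all past innovations. For $e_{1t}$ this follows from independence, and for $e_{2t}$ from exchanging $\eps_{1,t-1}$ and $\eps_{2,t-1}$. Yet neither shock is recovered.

\section{Potentially invalid moment conditions}\label{s4}

Mean independence may itself be only an approximation, for example when volatility responds to the sign of past shocks. The strengths can still be computed from $s$ and $M$, and the value $J(I)$ at the true shocks measures the violation.

\begin{proposition}\label{p2}
Consider either model without assumption (\ref{mi}). In the SVMA, assume that $E[(\sum_ax_a\eps_a)^4]$ is bounded over finitely supported unit vectors $x$. Then every candidate satisfies
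\[
\sum_{i=1}^n\min\{\gamma_i^2,\ \lambda_i^2\rho_i(Q)^2\}\le16200\,\big(J(Q)+J(I)\big).
\]
\end{proposition}

Suppose that $J(I)$ is small relative to $\gamma_i^2$. Then every minimizer of the misspecified objective has an error of order at most $\sqrt{J(I)}/\lambda_i$ for shock $i$.

In the SVAR, the proposition also applies to the empirical distribution of centered and whitened estimated shocks. It then bounds the distance between a numerical solution and every other rotation with a small sample objective. Evaluating the bound requires only a search over sets of at most four shocks.

\section{Finite sample performance}\label{s5}

Consider the SVAR with observations $u_1,\dots,u_T$. Let $g_T(B)$ stack the sample versions of the second- to fourth-order moment conditions, and define the confidence set
\[
\mathcal C_T:=\{B\text{ invertible}:\|g_T(B)\|\le z/\sqrt T\}.
\]
Let $m$ stack all moments of $\eps_t$ of orders two to four, and let $\hat m$ be their sample averages. The class $\mathcal P_K$ contains all stationary shock processes for which each $\eps_t$ is mean independent with unit variances, $E\|\eps_t\|^4\le K$, and $TE\|\hat m-m\|^2\le K$ for all $T$. With $b_j$ and $b_{0i}$ denoting columns of $B$ and $B_0$, the error for column $i$ is
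\[
\ell_i(B):=\min_{j,\pm}\|B_0^{-1}(\pm b_j-b_{0i})\|.
\]
Fix $0<\alpha<1/2$. A confidence set is \emph{valid over} $\mathcal P_K$ if it contains $B_0$, up to sign and permutation, with probability at least $1-\alpha$ for every $B_0$ and every process in $\mathcal P_K$.

\begin{proposition}\label{p3}
\leavevmode
\begin{enumerate}
\item Let $z\ge\sqrt{K/\alpha}$. There is a constant $C=C(n,K,z)$ such that, for every $T$, every $B_0$, and every process in $\mathcal P_K$, with probability at least $1-\alpha$ we have $B_0\in\mathcal C_T$ and
\[
\min\{\gamma_i,\ \lambda_i\ell_i(B)\}\le C/\sqrt T\qquad\text{for all }B\in\mathcal C_T\text{ and all }i.
\]
\item For every $n$ and $H$, there are constants $K$ and $\mu$ with the following property. Let the vector $s$ and the symmetric matrix $M$ have entries bounded by $H$ in absolute value. Then there is an i.i.d.\ process in $\mathcal P_K$ with moments $s_a$ and $M_{ab}+\mu$ under which, whenever
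\[
0<r\le1/\sqrt2\qquad\text{and}\qquad\min\{\gamma_i,\lambda_ir\}\le\frac{\alpha}{2\sqrt T},
\]
every confidence set that is valid over $\mathcal P_K$ contains a matrix with $\ell_i(B)\ge r$ with probability at least $1-2\alpha$.
\end{enumerate}
\end{proposition}

The two strengths have different roles. A sample size of order $1/\gamma_i^2$ is sufficient to exclude distant solutions for column $i$, and in the worst case it is necessary. Beyond that sample size, the optimal radius is of order $1/(\lambda_i\sqrt T)$. The second statement covers all procedures, including those that use the conditional restriction (\ref{mi}) in full.

The first statement also covers point estimators. Suppose that $\hat B$ minimizes $g_T(B)'Wg_T(B)$ plus a non-negative penalty over a set containing $B_0$, and that the eigenvalues of $W$ lie in $[w_-,w_+]$ with $w_->0$. If the penalty vanishes at $B_0$, then $\|g_T(\hat B)\|^2\le(w_+/w_-)\|g_T(B_0)\|^2$. On the event used in the proof, $\hat B$ therefore lies in $\mathcal C_T$ with $z^2=Kw_+/(\alpha w_-)$. This applies to the ridge penalty of \citet{keweloh23} with valid zero restrictions, for any tuning parameter.

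\section{Conclusion}\label{s6}

Under mean independence, two explicit numbers describe how strongly the moment conditions up to order four identify a shock. The description is exact up to absolute constants, and it holds without invertibility. In the SVAR, the same numbers give the required sample size and the attainable precision.

The constants are not optimized, so the bounds are more informative about orders of magnitude than about critical values. The constant $C$ in Proposition \ref{p3} depends on $n$, and I do not derive a sampling theory for the SVMA.

\appendix
\section{Proof}

\subsection{The objective for a single innovation}

Let $\delta_a$ denote the standard basis of $\ell^2(\I)$. Write $xy$ for the entrywise product of two vectors, and $M(x,y):=\sum_{a,b}M_{ab}x_ay_b$ for summable $x$ and $y$. Define
\begin{equation}\label{FG}
\begin{aligned}
F(x,y,z)&:=\sum_as_ax_ay_az_a,\\
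G(w,x,y,z)&:=M(wx,yz)+M(wy,xz)+M(wz,xy).
\end{aligned}
\end{equation}
Since $s$ and $M$ have bounded entries, these are bounded multilinear forms on $\ell^2(\I)$. By (\ref{mi}), they are the third and fourth moments of finite linear combinations of the shocks. Hence $\sum_ax_a\eps_a$ converges in $L^4$ for all $x\in\ell^2(\I)$, and the same formulas hold for such sums. The proof of Proposition \ref{p1} uses only (\ref{FG}), with $s$ bounded, $M$ bounded and symmetric, and both invariant under time shifts.

For a unit vector $q$ and an orthonormal basis $(w_k)$ of $q^\perp$, put $V:=V_3+V_4$, where
\begin{align*}
V_3(q)&:=\sum_kF(q,q,w_k)^2+\sum_{k,l}F(q,w_k,w_l)^2,\\
V_4(q)&:=\sum_kG(q,q,q,w_k)^2+\sum_{k,l,m}G(q,w_k,w_l,w_m)^2.
\end{align*}
These sums do not depend on the basis. The coefficient vectors $q_b$ of the innovations $e_b$, $b\in\I$, form an orthonormal basis of $\ell^2(\I)$, so $J(Q)=\sum_{j=1}^nV(q_j)$.

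Throughout, $p_a$ is the square of the $a$-th coordinate of $q$, and $p(U):=\sum_{a\in U}p_a$. The form $F(q,\cdot,\cdot)$ is a diagonal matrix $\Lambda$ with $\Lambda_{aa}^2=s_a^2p_a$. Therefore
\begin{equation}\label{V3}
V_3(q)=\sum_k\|\Lambda w_k\|^2=\sum_as_a^2p_a(1-p_a)=\sum_{\{a,b\}}p_ap_b(s_a^2+s_b^2).
\end{equation}
The form $G$ is invariant under sign changes of the coordinates. Thus $V(q)$ depends only on $p$, and $V(\delta_a)=0$.

\begin{lemma}\label{l1}
If $p$ is critical, then $V(q)=\Gamma(p)$.
\end{lemma}

\begin{proof}
The skewness terms follow from (\ref{V3}). Take $q$ to be the first row of the relevant matrix in (\ref{Qs}). As a basis of $q^\perp$, use the other rows and the vectors $\delta_c$ with $c\notin S$.

The only non-zero terms of $V_4$ that involve $\delta_c$ are of the form $G(q,w,\delta_c,\delta_c)=M(qw,\delta_c)$, where $w$ is another row. Each occurs three times. By Parseval's identity, their squares sum over $w$ to
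\[
\sum_ap_aM_{ac}^2-\Big(\sum_ap_aM_{ac}\Big)^2=\sum_{\{a,b\}}p_ap_b(M_{ac}-M_{bc})^2.
\]
It remains to show that the terms within $S$ sum to $\Gamma_{|S|}$.

For $Q_2$ with rows $q,u$, we have $G(q,q,q,u)=G(q,u,u,u)=\frac34(M_{11}-M_{22})$, which gives $\Gamma_2$.

For $Q_3$ with rows $q,u,w$, put $x=M_{12}-M_{13}$ and $y=M_{22}-M_{33}$. Then
\begin{gather*}
G(q,q,q,u)=G(q,u,u,u)=\tfrac3{16}(4M_{11}-M_{22}-M_{33}-2M_{23}),\\
G(q,u,w,w)=\tfrac18(2M_{12}+2M_{13}+2M_{23}-3M_{22}-3M_{33}),\\
G(q,q,q,w)=\frac{6x+3y}{8\sqrt2},\qquad G(q,u,u,w)=\frac{3y-2x}{8\sqrt2},\qquad G(q,w,w,w)=\frac{6y}{8\sqrt2}.
\end{gather*}
The terms $G(q,u,w,w)$ and $G(q,u,u,w)$ occur three times each. The squares sum to $\Gamma_3$.

For $Q_4$, write the rows as $q=h_0/2$ and $u_j=h_j/2$, and let $\omega_{jk}:=M(h_j,h_k)/16$. For $\{j,k,l\}=\{1,2,3\}$, we have $h_jh_k=h_l$, and so
\begin{gather*}
G(q,q,q,u_j)=G(q,u_j,u_j,u_j)=3\omega_{0j},\qquad G(q,u_j,u_k,u_k)=\omega_{0j}+2\omega_{kl}=:\zeta_j,\\
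G(q,u_1,u_2,u_3)=\omega_{11}+\omega_{22}+\omega_{33}=:\zeta_0.
\end{gather*}
With multiplicities, the squares sum to $18\sum_{j=1}^3\omega_{0j}^2+6\sum_{j=0}^3\zeta_j^2$. On $S$, we have $M=\sum_{j,k=0}^3\omega_{jk}h_jh_k'$. Hence $(\bar M_a-\bar M)_a=\sum_{j=1}^3\omega_{0j}h_j$ and $(M_{aa}-\bar M_a)_a=\sum_{j=0}^3\zeta_jh_j$. The $h_j$ are orthogonal with squared norm four, so the sum equals $\Gamma_4$.
\end{proof}

\subsection{Two reflections}

For a bounded multilinear form, let $\|\cdot\|\in[0,\infty]$ denote the Hilbert--Schmidt norm, which is the root of the sum of squared entries in any orthonormal basis. Orthogonal maps act on forms by change of variables and preserve this norm.

For a unit vector $u$, let $R_u:=I-2uu'$. In a basis containing $u$, this reflection changes the sign of exactly those entries of $G$ in which $u$ appears once or three times. Each of the two types has four arrangements, so
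\begin{equation}\label{v}
v(u):=\sqrt{V_4(u)}=\tfrac14\|G-R_uG\|.
\end{equation}

For vectors $u$ and $w$, let $X=u\wedge w:=uw'-wu'$. Let $N(u,w)$ be half the norm of the derivative of $e^{\phi X}G$ at $\phi=0$. As a function of $X$, it is homogeneous and satisfies the triangle inequality. The derivative of $G(x,x,x,x)=3\sum_{a,c}M_{ac}x_a^2x_c^2$ in the direction $Xx$ is
\[
12\sum_{\{a,b\}}X_{ab}\,x_ax_b\sum_c(M_{ac}-M_{bc})x_c^2.
\]
The monomials in this sum are distinct. As symmetric forms, $x_ax_bx_c^2$ with $c\ne a,b$ has squared norm $1/12$, and $x_a^3x_b$ has squared norm $1/4$. Comparing with (\ref{lam}) gives
\begin{equation}\label{N}
N(u,w)^2=\sum_{\{a,b\}}(u_aw_b-u_bw_a)^2k_{ab}^2,\qquad k_{ab}^2:=\lambda_{ab}^2-s_a^2-s_b^2 .
\end{equation}

\begin{lemma}\label{l2}
Let $\psi(x):=\min\{|4x^2-1|/3,\ |x(2x^2-1)|\}$. For unit vectors $u$ and $w$,
\[
\psi(u'w)\,N(u,w)\le v(u)+v(w)\qquad\text{and}\qquad v(w)\le v(u)+N(u,w).
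\]
\end{lemma}

\begin{proof}
The case $w=\pm u$ is trivial. Otherwise, write $x=u'w=\cos\theta$ with $0<\theta<\pi$. Let $O_\phi$ be the rotation by $\phi$ in the plane of $u$ and $w$. Then $R_uR_w=O_{\pm2\theta}$, and $u\wedge w$ is $\pm\sin\theta$ times the generator of $O_\phi$.

Choose a complex orthonormal basis in which $O_\phi$ has the two eigenvalues $e^{\pm\mathrm i\phi}$ and all other eigenvalues equal to one. The rotation multiplies each entry of $G$ by $e^{\pm\mathrm ik\phi}$ for some $k\in\{0,\dots,4\}$. Let $c_k\in[0,\infty]$ be the sum of the squared moduli of the entries with a given $k$. Then
\[
\tfrac1{16}\|R_uG-R_wG\|^2=\tfrac14\sum_{k=1}^4c_k\sin^2k\theta,\qquad N(u,w)^2=\tfrac14\sum_{k=1}^4c_kk^2\sin^2\theta.
\]
For $k=1,\dots,4$, the ratio $|\sin k\theta|/(k\sin\theta)$ equals $1$, $|x|$, $|4x^2-1|/3$, and $|x(2x^2-1)|$. All four values lie in $[\psi(x),1]$. Thus
\[
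\psi(x)N(u,w)\le\tfrac14\|R_uG-R_wG\|\le N(u,w).
\]
Both claims follow from (\ref{v}) and the triangle inequality.
\end{proof}

Fix a unit vector $q$. Until the end of Lemma \ref{l3}, $q_a$ denotes its $a$-th coordinate. Applying Lemma \ref{l2} to $q$ and $\delta_a$ gives
\begin{equation}\label{one}
\psi(q_a)N(q,\delta_a)\le v(q)\le N(q,\delta_a),\qquad N(q,\delta_a)^2=\sum_{b\ne a}p_bk_{ab}^2.
\end{equation}
By (\ref{V3}), $V_3(q)\le s_a^2(1-p_a)+\sum_{b\ne a}p_bs_b^2$. Therefore
\begin{equation}\label{up}
V(q)\le\sum_{b\ne a}p_b\lambda_{ab}^2\qquad\text{for every }a\in\I.
\end{equation}

For $U\subset\I$, let $q_U$ be $q$ with the coordinates outside $U$ set to zero. Define
\[
\cut(U):=N(q,q_U)^2=\sum_{a\in U,\,b\notin U}p_ap_bk_{ab}^2.
\]
The vector $w=q-2q_U$ satisfies $v(w)=v(q)$, $q'w=1-2p(U)$, and $N(q,w)^2=4\cut(U)$. Since $\psi\ge4/5$ on $[0.96,1]$, Lemma \ref{l2} gives
\begin{equation}\label{cut}
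\cut(U)\le\tfrac{25}{16}V_4(q)\qquad\text{whenever }p(U)\le0.02.
\end{equation}

Finally, let $D:=\sum_{\{a,b\}}p_ap_bk_{ab}^2$ and $d_{ab}^2:=\sum_c(M_{ac}-M_{bc})^2$. By (\ref{lam}),
\begin{equation}\label{kd}
3d_{ab}^2\le k_{ab}^2\le9d_{ab}^2.
\end{equation}
The variance of a bounded function $f$ under $p$ is $\sum_{\{b,c\}}p_bp_c(f_b-f_c)^2$. For every $a$, it is at most $\sum_bp_b(f_b-f_a)^2$. If $0<p(U)<1$, the law of total variance also bounds it by the sum of the two conditional variances on $U$ and $U^c$ and the squared difference of the two conditional means. That sum equals $\sum_{a\in U,b\notin U}p_ap_b(f_a-f_b)^2/(p(U)p(U^c))$. Applying these bounds to each column of $M$, summing, and using (\ref{kd}) yields
\begin{equation}\label{var}
D\le3N(q,\delta_a)^2,\qquad p(U)p(U^c)\,D\le3\cut(U).
\end{equation}

\subsection{Reduction to the critical vectors}

\begin{lemma}\label{l3}
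Let $q$ be a unit vector which, in the SVMA, is orthogonal to all its non-zero time shifts. Then at least one of the following holds.
\begin{enumerate}
\item[(A)] $\sum_{\{a,b\}}p_ap_b\lambda_{ab}^2\le2700\,V(q)$.
\item[(B)] There is a critical vector $p^*$ with support $S$ such that
\[
p(S)\ge0.99,\qquad\Gamma(p^*)\le40\,V(q),\qquad\sum_{a\in S,\,b\notin S}p_ap_b\lambda_{ab}^2\le\tfrac{25}{16}V(q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi$ is even, and for $1/10\le x\le1$,
\begin{equation}\label{psi}
\psi(x)\ge\min\{1/30,\ |x-1/2|,\ |x-1/\sqrt2|\}.
\end{equation}
Indeed, $|4x^2-1|/3$ is at least $1/4$ for $x\le1/4$ and at least $|x-1/2|$ for $x\ge1/4$. Likewise, $|x(2x^2-1)|$ is at least $1/20$ for $x\le1/2$ and at least $|x-1/\sqrt2|$ for $x\ge1/2$.

Let $S:=\{a:|q_a|>1/10\}$. By (\ref{V3}), alternative (A) holds as soon as $D\le2700V_4(q)$.

\emph{Case 1: $p(S^c)>0.01$.} Each weight outside $S$ is at most $0.01$. Adding indices one at a time gives a set $U\subset S^c$ with $0.01<p(U)\le0.02$. By (\ref{cut}) and (\ref{var}), $D\le\frac{3\cdot25}{16\cdot0.0099}V_4(q)\le500V_4(q)$. Thus (A) holds.

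\emph{Case 2: some $|q_a|$ with $a\in S$ is at distance at least $1/30$ from both $1/2$ and $1/\sqrt2$.} Then (\ref{one}), (\ref{var}), and (\ref{psi}) give $D\le2700V_4(q)$. Again (A) holds.

\emph{Case 3: neither of the above.} Then $p(S)\ge0.99$. For $a\in S$, let $q_a^*$ be the element of $\{\pm1/2,\pm1/\sqrt2\}$ within $1/30$ of $q_a$, and put $q_a^*=0$ otherwise. Since $|q_a|>7/15$ on $S$, we have $|S|\le4$. Hence
\[
\|q^*-q_S\|\le\tfrac1{15},\qquad\|q^*-q\|^2\le\tfrac4{900}+\tfrac1{100}<\tfrac1{64}.
\]
It follows that $7/8<\|q^*\|\le16/15$. Since $\|q^*\|^2$ is a multiple of $1/4$, it equals one. The squared coordinates $p^*$ therefore have one of the three critical patterns.

In the SVMA, the support must also be checked. For $h\ne0$, we have $|{q^*}'L^hq^*|\le2\|q^*-q\|<1/4$. Suppose that exactly one series contains two or more points of $S$. At the lag equal to the largest distance between these points, ${q^*}'L^hq^*$ is a single product of modulus at least $1/4$, a contradiction. The same contradiction arises if two series contain two points each and the two distances differ. Thus $p^*$ is critical.

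The last inequality in (B) follows from (\ref{V3}) and from (\ref{cut}) with $U=S^c$. To bound $\Gamma(p^*)$, write
\[
q\wedge q^*=\sum_{a\in S}(q_a^*-q_a)\,q\wedge\delta_a-q\wedge q_{S^c}.
\]
By (\ref{psi}), $|q_a^*-q_a|\le\psi(q_a)$ on $S$. Using (\ref{one}) and (\ref{cut}),
\[
N(q,q^*)\le\sum_{a\in S}\psi(q_a)N(q,\delta_a)+\sqrt{\cut(S^c)}\le\big(4+\tfrac54\big)v(q).
\]
Lemma \ref{l2} now gives $v(q^*)\le\frac{25}4v(q)$, so $V_4(q^*)\le40V_4(q)$. Moreover, $p_a^*\le(15/14)^2p_a$ for all $a$, so $V_3(q^*)\le2V_3(q)$ by (\ref{V3}). Lemma \ref{l1} yields $\Gamma(p^*)=V(q^*)\le40V(q)$.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{p1}]
\emph{Statement 1.} Apply Lemma \ref{l3} to the coefficient vector $q$ of each of the innovations $e_1,\dots,e_n$, and put $S=\emptyset$ under alternative (A). In both alternatives,
\begin{equation}\label{row}
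\sum_{a\in S}\gamma_a^2+\sum_{a\notin S}\lambda_a^2p_a(1-p_a)\le5400\,V(q).
\end{equation}
Under (A), the left side is at most $2\sum_{\{a,b\}}p_ap_b\lambda_{ab}^2$. Under (B), the first sum is at most $160V(q)$ and the second is at most $\frac{25}{16\cdot0.99}V(q)$.

Sum (\ref{row}) over the $n$ innovations and collect the terms whose index $a$ belongs to shock $i$, at any date. By stationarity, $\gamma_a=\gamma_i$ and $\lambda_a=\lambda_i$ for these terms. If one of them lies in its set $S$, their total is at least $\gamma_i^2$. Otherwise, their total is $\lambda_i^2\sum p_a(1-p_a)$. By stationarity, the weights in this sum are the numbers $E[e_b\eps_i]^2$, $b\in\I$. They add up to one, and the largest equals $1-\rho_i(Q)^2$. The total is therefore at least $\lambda_i^2\rho_i(Q)^2$.

\emph{Statement 2.} The lower bound follows from Statement 1. For the upper bound, I construct candidates with $\rho_i(Q)\ge r$ such that
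\begin{equation}\label{con}
J(Q)\le4\Gamma(p)\qquad\text{or}\qquad J(Q)\le5r^2\lambda_{ib}^2,
\end{equation}
for any given critical $p$ with $p_i>0$, or any given $b\ne i$, respectively. Each construction leaves the other series unchanged, so they contribute zero to $J$. In the SVMA, each series can first be shifted in time, so indices in different series may be assumed to have the same date.

Let $p$ be critical. Apply the corresponding matrix in (\ref{Qs}) to the series in its support. If the support has two points in each of two series, use instead the unitary filter
\[
\frac12\begin{bmatrix}1+L^h&1-L^h\\1-L^h&1+L^h\end{bmatrix}.
\]
All squared coefficients are at most $1/2$, so $\rho_i(Q)\ge1/\sqrt2$. By Lemma \ref{l1}, every row contributes $\Gamma(p)$, except for the last row of $Q_3$. That row contributes
\[
\tfrac14(s_2^2+s_3^2)+\tfrac34(M_{12}-M_{13})^2+\tfrac98(M_{22}-M_{33})^2+\tfrac34\sum_{c\notin S}(M_{2c}-M_{3c})^2.
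\]
This is at most $2\Gamma(p)$ by a termwise comparison with (\ref{Gam}), using
\[
\sum_{\{a,b\}\subset S}p_ap_b(M_{ac}-M_{bc})^2\ge\tfrac18(M_{2c}-M_{3c})^2.
\]
Hence $J(Q)\le4\Gamma(p)$ in all cases.

Next, let $b$ belong to a series other than $i$, and rotate the two series by an angle with sine $r$. Then $\rho_i(Q)=r$, and (\ref{up}) gives $J(Q)\le2r^2\lambda_{ib}^2$.

Finally, let $b=(i,h)$ with $h\ne0$. Put $\beta:=1-\sqrt{1-r^2}$ and apply the Blaschke factor $(L^h-\sqrt\beta)/(1-\sqrt\beta L^h)$ to series $i$. Its largest squared coefficient is $(1-\beta)^2=1-r^2$, so $\rho_i(Q)=r$. Relative to that coefficient, there is a weight $\beta$ at distance $|h|$ on one side, and weights $(1-\beta)^2\beta^m$ at distances $m|h|$, $m\ge1$, on the other. The triangle inequality for $d$, stationarity, and (\ref{kd}) give $\lambda_{(i,0),(i,mh)}^2\le3m^2\lambda_{ib}^2$. By (\ref{up}),
\[
J(Q)\le3\lambda_{ib}^2\Big(\beta+(1-\beta)^2\sum_{m\ge1}m^2\beta^m\Big)=\frac{6r^2\lambda_{ib}^2}{(1-\beta)(2-\beta)}\le5r^2\lambda_{ib}^2,
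\]
because $1-\beta\ge1/\sqrt2$. This proves (\ref{con}), and taking infima gives the upper bound.

\emph{Statement 3.} Necessity follows from (\ref{con}). For sufficiency, let $J(Q)=0$, and take an innovation whose coefficient vector $q$ has $p_i>0$. Then $V(q)=0$. Alternative (B) is impossible: $i\in S$ would contradict $\Gamma(p^*)>0$, and $i\notin S$ would contradict $\lambda_{ib}>0$ for $b\in S$. Alternative (A) forces $p_b=0$ for all $b\ne i$, so $\rho_i(Q)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
The third and fourth moment forms are bounded. Write them as $F+F_1$ and $G+G_1$, with $F$ and $G$ as in (\ref{FG}). The remainders consist of the entries in which some index appears exactly once. Let $J_0$ and $J_1$ be the objective computed from $(F,G)$ and from $(F_1,G_1)$. Minkowski's inequality gives $\sqrt{J_0(Q)}\le\sqrt{J(Q)}+\sqrt{J_1(Q)}$.

We may assume $J(I)<\infty$. Put $\xi(x):=(F_1(x,\cdot,\cdot),G_1(x,\cdot,\cdot,\cdot))$, so that $J_1(Q)\le\sum_{j=1}^n\|\xi(q_j)\|^2$. The sum $\sum_{i=1}^n\|\xi(\delta_i)\|^2$ counts the five types of conditions with weights $3,6,4,12$, and $24$. It is therefore at most $2J(I)$. I claim that
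\begin{equation}\label{tr}
\sum_{j=1}^n\|\xi(q_j)\|^2\le\sum_{i=1}^n\|\xi(\delta_i)\|^2 .
\end{equation}

In the SVAR, (\ref{tr}) is an equality because $Q$ is orthogonal. In the SVMA, $(\xi(\delta_{(i,t)}))_{i\le n}$ is a stationary sequence in a Hilbert space, and so it has a matrix spectral measure $\nu$. The Fej\'er means $Q^{(m)}$ of $Q$ are trigonometric polynomials with operator norm at most one everywhere. Their rows satisfy (\ref{tr}), since $\int\tr(Q^{(m)}\,d\nu\,Q^{(m)*})\le\int\tr d\nu$. These rows converge in $\ell^2(\I)$ to the $q_j$, so each entry of $\xi$ converges. Fatou's lemma gives (\ref{tr}).

Hence $J_0(Q)\le(\sqrt{J(Q)}+\sqrt{2J(I)})^2\le3(J(Q)+J(I))$. Statement 1 of Proposition \ref{p1} applies to $J_0$, because its proof uses only (\ref{FG}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
For orthogonal $Q$, we have $\ell_i(B_0Q')^2=2-2\max_j|Q_{ji}|$. Hence
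\begin{equation}\label{ell}
\rho_i(Q)\le\ell_i(B_0Q')\le\sqrt2\rho_i(Q).
\end{equation}

\emph{Statement 1.} By Markov's inequality, the event $\|\hat m-m\|^2\le K/(\alpha T)$ has probability at least $1-\alpha$. On this event, $\|\hat m-m\|\le z/\sqrt T$. Since $g_T(B_0)$ is a subvector of $\hat m-m$, it follows that $B_0\in\mathcal C_T$.

Let $C$ denote constants that depend only on $n$, $K$, and $z$. Since $\gamma_i,\lambda_i\le C$, we may assume that $T$ exceeds any such constant. Take $B\in\mathcal C_T$, and put $A:=B^{-1}B_0$ and $\hat\Sigma:=T^{-1}\sum_t\eps_t\eps_t'$. Both $\hat\Sigma$ and $A\hat\Sigma A'$ are within $C/\sqrt T$ of $I$. Thus $A$ is bounded and $\|AA'-I\|\le C/\sqrt T$. The orthogonal factor $Q$ in the polar decomposition of $A$ then satisfies
\[
\|A-Q\|+\|A^{-1}-Q'\|\le C/\sqrt T.
\]
The vector $g_T(B)$ is a fixed polynomial in $(A,\hat m)$. Its value at $(Q,m)$ is the vector of population moment conditions at $Q$. Polynomials are Lipschitz on bounded sets, so $J(Q)\le C/T$. Moreover, (\ref{ell}) gives $\ell_i(B)\le\sqrt2\rho_i(Q)+C/\sqrt T$. The claim follows from Proposition \ref{p1}.

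\emph{Statement 2.} I use Le Cam's two-point method. Let $\phi$ be the $N(0,I)$ density and $\varphi$ the $N(0,(1-\epsilon)I)$ density, where $0<\epsilon<1$. For a symmetric cubic tensor $\tilde F$ and a symmetric quartic tensor $\tilde G$, put
\[
\pi_{\tilde F,\tilde G}:=\phi-\tfrac16\sum_{a,b,c}\tilde F_{abc}\,\partial_a\partial_b\partial_c\varphi+\tfrac1{24}\sum_{a,b,c,d}\tilde G_{abcd}\,\partial_a\partial_b\partial_c\partial_d\varphi .
\]
As $\epsilon\to0$, the quadratic form $\int(\pi_{\tilde F,\tilde G}-\phi)^2/\phi$ converges to $\|\tilde F\|^2/6+\|\tilde G\|^2/24$, by dominated convergence and the orthogonality of Hermite polynomials. Fix $\epsilon$ so that, for all $\tilde F$ and $\tilde G$,
\begin{equation}\label{chi}
\int(\pi_{\tilde F,\tilde G}-\phi)^2/\phi\le\tfrac14\big(\|\tilde F\|^2+\|\tilde G\|^2\big).
\end{equation}
Each derivative of $\varphi$ is bounded in absolute value by a multiple of $\phi$. Hence there is $\tau=\tau(n)>0$ such that $\phi/2\le\pi_{\tilde F,\tilde G}\le3\phi/2$ whenever $\|\tilde F\|,\|\tilde G\|\le\tau$.

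For such tensors, integration by parts shows that $\pi_{\tilde F,\tilde G}$ is a density with mean zero, identity covariance matrix, third moments $\tilde F$, and fourth cumulants $\tilde G$. An orthogonal map $Q$ carries it to $\pi_{Q\tilde F,Q\tilde G}$. Moreover, $\int x_a\partial_a^k\varphi\,dx_a=0$ for $k\ne1$. The density is therefore mean independent if all entries in which some index appears exactly once are zero.

Form $F$ and $G$ from $(s,M)$ as in (\ref{FG}). Choose a bounded positive random variable $\sigma$ with $E\sigma^2=1$ and with $E\sigma^3,E\sigma^4\ge1$ so large that $\tilde F:=F/E\sigma^3$ and $\tilde G:=G/E\sigma^4$ have norm at most $\tau$. The choice can be made to depend only on $n$ and $H$. Let $\eps=\sigma\eta$, where $\eta\sim\pi_{\tilde F,\tilde G}$ is independent of $\sigma$. These shocks are mean independent, with moments $s_a$ and $M_{ab}+\mu$ for $\mu:=E\sigma^4$.

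Now let $\min\{\gamma_i,\lambda_ir\}\le\alpha/(2\sqrt T)$. Since $\I$ is finite, (\ref{con}) provides an orthogonal $Q$ with $\rho_i(Q)\ge r$ and $J(Q)\le5\alpha^2/(4T)$. Obtain $\tilde F_1$ and $\tilde G_1$ from $Q\tilde F$ and $Q\tilde G$ by setting to zero the entries in which some index appears exactly once. This does not increase the norms. Gaussian fourth moments vanish in those entries, so the count of weights in the proof of Proposition \ref{p2} gives
\begin{equation}\label{diff}
\|Q\tilde F-\tilde F_1\|^2+\|Q\tilde G-\tilde G_1\|^2\le2J(Q).
\end{equation}

Let $B_1:=B_0Q'$, and let $\eta_1\sim\pi_{\tilde F_1,\tilde G_1}$ be independent of $\sigma$. Compare the two i.i.d.\ models
\[
u=B_0\,\sigma\eta=B_1\,\sigma Q\eta\qquad\text{and}\qquad u=B_1\,\sigma\eta_1.
\]
The shocks $\sigma\eta$ and $\sigma\eta_1$ are mean independent, and their eighth moments are bounded in terms of $n$ and $H$. Both processes thus belong to $\mathcal P_K$ for some $K=K(n,H)$.

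The density $\pi_{\tilde F,\tilde G}$ is affine in the tensors and at least $\phi/2$. By (\ref{chi}) and (\ref{diff}), the $\chi^2$ divergence between the laws of $\eta_1$ and $Q\eta$ is at most $J(Q)$. This also bounds their Kullback--Leibler divergence, which multiplication by $B_1\sigma$ cannot increase. By Pinsker's inequality, the total variation distance between the two samples is at most $\sqrt{TJ(Q)/2}\le\alpha$.

A valid confidence set contains a sign-permutation of $B_1$ with probability at least $1-\alpha$ in the second model. It therefore does so with probability at least $1-2\alpha$ in the first. By (\ref{ell}), every such matrix has $\ell_i\ge r$.
\end{proof}

\end{document}
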